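\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp estimates for the Kohn-Nirenberg regularization]{Spectral Stability of the $\dbar$-Neumann Laplacian: \\ sharp estimates for the Kohn-Nirenberg regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the eigenvalues of the Kohn-Nirenberg regularization $\Box^t_q$ are Lipschitz functions of the domain in the Hausdorff distance, with constant $O(t^{-1/2})$. The exponent $1/2$ is optimal in every dimension and degree, even among pseudoconvex domains. At $t=0$ the variational eigenvalues are discontinuous in the $C^\infty$-topology. One of the examples is a smooth bounded pseudoconvex domain in $\C^2$ that has compact $\dbar$-Neumann operator but fails property $(P)$.
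\end{abstract}

\maketitle

\section{Introduction}

The boundary conditions of the $\dbar$-Neumann Laplacian $\Box_q$ on a bounded domain $\Omega\subset\C^n$ are not coercive. Kohn and Nirenberg \cite{KN} restored coercivity by adding $t\|\nabla u\|^2$ to the quadratic form. The resulting operator $\Box_q^t$ says something about $\Box_q$ only to the extent that one controls how its estimates depend on $t$. We determine this dependence for the stability of eigenvalues. Throughout, $1\le q\le n-1$, and $\lambda_k^{t,q}(\Omega)$ and $\lambda^q_k(\Omega)=\lambda_k^{0,q}(\Omega)$ are the $k^{\rm th}$ variational eigenvalues of $\Box^t_q$ and $\Box_q$.

Fu and Zhu \cite{FZ} proved that $\lambda_k^q$ is upper semi-continuous on pseudoconvex domains. They obtained lower semi-continuity under a hypothesis of the type of Catlin's property $(P)$, and a Lipschitz estimate for domains of uniform finite type. For the Kohn Laplacian see \cite{FJZ}. Fu, Qiu, and Zhu \cite[Theorem~1.2]{FQZ} proved that
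\begin{equation}\label{old}
|\lambda_k^{t,q}(\Omega)-\lambda_k^{t,q}(\Omega')|\le C_k\,\|r-r'\|_{C^2}\;t^{-(2^{n+3}-1)}
\end{equation}
for nearby pseudoconvex domains whose normalized defining functions $r,r'$ have bounded $C^\infty$-norms. We know of no later improvement of \eqref{old}.

Call a family of smooth bounded domains {\it $C^m$-bounded} if there is a constant $K$ such that each member lies in $B(0,K)$ and has a defining function $r$ with $\|r\|_{C^m}\le K$ and $|r|+|\nabla r|\ge 1/K$. As in \cite{FZ}, $d_H(\Omega,\Omega')$ is the larger of the Hausdorff distances between the domains and between their complements. Our main result lowers the exponent in \eqref{old} to $1/2$, replaces the $C^2$-distance by $d_H$, removes pseudoconvexity, and gives the dependence on $k$.

\begin{thm}\label{main}
Let $\Omega$ and $\Omega'$ belong to a $C^6$-bounded family. There is a constant $C$, depending only on $n$ and $K$, such that for all $k\ge1$ and $0<t\le1$,
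\begin{equation}\label{new}
\Big|\big(1+\lambda_k^{t,q}(\Omega)\big)^{-1/2}-\big(1+\lambda_k^{t,q}(\Omega')\big)^{-1/2}\Big|\le C\,\frac{d_H(\Omega,\Omega')}{\sqrt t}.
\end{equation}
In particular, $|\lambda_k^{t,q}(\Omega)-\lambda_k^{t,q}(\Omega')|\le Ck^{3/(2n)}\,d_H(\Omega,\Omega')/\sqrt t$.
\end{thm}

The rate $t^{-1/2}$ is attained for every $n$, $q$, and $k$.

\begin{thm}\label{sharp}
There exist $c>0$ and smooth bounded domains $\Omega_s\subset\C^n$, depending smoothly on $s\ge0$, such that for each $k\ge 1$ and all sufficiently small $s>0$,
\[
\lambda_k^{t,q}(\Omega_0)-\lambda_k^{t,q}(\Omega_s)\ge c,\qquad 0\le t\le cs^2 .
\]
The domain $\Omega_0$ is pseudoconvex. If $q\le n-2$, then so is every $\Omega_s$.
\end{thm}

At $t=cs^2$ the difference is at least a constant times $s/\sqrt t$, while the distance between the domains is $O(s)$ in every $C^m$-norm. Pseudoconvex domains in degree $n-1$, which is the only degree when $n=2$, require a different construction.

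\begin{thm}\label{top}
Let $n\ge2$ and $q=n-1$.
\begin{enumerate}
\item There are smooth bounded pseudoconvex domains $\Omega_J\to\Omega$, converging in the $C^\infty$-topology, such that $\Box_q$ has discrete spectrum on $\Omega$ while $\sup_{J,k}\lambda^q_k(\Omega_J)<\infty$.
\item There is a family of pseudoconvex domains, $C^m$-bounded for every $m$, with the following property. For every sufficiently large $k$ and every $m$, no estimate
\begin{equation}\label{false}
|\lambda_k^{t,q}(\Omega')-\lambda_k^{t,q}(\Omega'')|\le C\,\frac{\|r'-r''\|_{C^m}}{\sqrt t\,(\log t)^2}
\end{equation}
holds uniformly on the family for small $t$ and small $\|r'-r''\|_{C^m}$.
\end{enumerate}
\end{thm}

Thus the exponent $1/2$ is optimal among pseudoconvex domains for all $n$ and $q$. In each dimension and degree, lower semi-continuity of the $\lambda_k^q$ fails even under $C^\infty$ perturbations. We do not know whether the logarithm in \eqref{false} can be replaced by an arbitrary function tending to infinity.

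\begin{cor}\label{P}
The domain $\Omega$ in Theorem~\ref{top} does not satisfy property $(P_{n-1})$. In particular, for smooth bounded pseudoconvex domains in $\C^2$, compactness of the $\dbar$-Neumann operator does not imply property $(P)$.
\end{cor}

Catlin \cite{Ca} proved that $(P)$ implies compactness; see \cite{FS} for the question of the converse. Christ and Fu \cite{CF} proved the converse for smooth Hartogs domains in $\C^2$ and gave a nonsmooth counterexample. Wang, Yuan, and Zhang \cite{WYZ} recently found a smooth counterexample in $\C^3$, with $q=1$. It contains an analytic disc in the boundary, which compactness rules out in $\C^2$. To our knowledge the smooth case in $\C^2$ was open.

Our construction borrows from \cite{CF} the use of many small holes, and from Straube \cite{St04} the use of complex tangential flows together with maximal estimates. Its fibers are rotating half-planes, as in the model of the worm domain \cite{DF}. The new ingredient is that the holonomies around the holes do not commute.

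Section~\ref{prelim} fixes notation. Theorems~\ref{main} and~\ref{sharp} are proved in Sections~\ref{stab} and~\ref{hartogs}. Section~\ref{constr} constructs the domains of Theorem~\ref{top}, and Section~\ref{inst} proves that theorem and its corollary. The constant $C$ may change from line to line.

\section{Preliminary}\label{prelim}

Let $\Omega$ be a smooth bounded domain. The forms $d\bar z_J$ are orthonormal. The real gradient $\nabla$ and $\ov\nabla=(\partial/\partial\bar z_j)_j$ act on coefficients. We write $\|\cdot\|_m$ for the $W^m(\Omega)$-norm and $\|\cdot\|_\partial$ for the $L^2(\partial\Omega)$-norm. Let $\iota_j$ be the adjoint of $d\bar z_j\wedge$, and put
\[
\vartheta=-\sum\iota_j\,\partial/\partial z_j,\qquad D=\dbar+\vartheta,\qquad D^2=-\tfrac14\Delta .
\]
For a real function $f$, let $\iota_f=\sum f_{z_j}\iota_j$ be the adjoint of $\dbar f\wedge$. Let $\rho$ be the signed distance to $\partial\Omega$, and set $e=\dbar\rho\wedge$, $\iota=\iota_\rho$, and $\partial_\nu=\nabla\rho\cdot\nabla$. Then $e\iota+\iota e=1/4$, and $P=4\iota e$ is the orthogonal projection onto $\ker\iota$. In a $C^m$-bounded family, $\rho$ is bounded in $C^m$ on a collar of fixed width (see \cite{KP}).

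The operator $\Box_q$ is associated with the form $Q(u)=\|Du\|^2$ on $\Dom\dbar\cap\Dom\dbar^*$. For $t>0$, $\Box^t_q$ is associated with
\[
Q^t(u)=Q(u)+t\|\nabla u\|^2,\qquad u\in W^1_{(0,q)}(\Omega),\quad \iota u=0\text{ on }\partial\Omega .
\]
We drop the index $q$ and set $\lambda_k^t=\inf_{\dim V=k}\sup_{u\in V}Q^t(u)/\|u\|^2$, where $V$ runs over subspaces of the form domain. This number increases with $t$, and it tends to $\lambda_k$ as $t\to0^+$ by \cite[Theorem~1.1]{FQZ}. Comparison with the Dirichlet Laplacian on an inscribed ball gives
\begin{equation}\label{weyl}
\lambda_k^t(\Omega)\le Ck^{1/n},\qquad 0\le t\le1,
\end{equation}
uniformly in a $C^2$-bounded family.

We use the following standard facts (see \cite[Chapters~2 and~3]{St10}). For $t>0$ the eigenforms are smooth on $\ov\Omega$. The same is true for $t=0$ if $\Omega$ is strongly pseudoconvex. Smooth forms with $\iota u=0$ on $\partial\Omega$ are dense in $\Dom Q$, and they satisfy the Morrey-Kohn formula
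\begin{equation}\label{MK}
Q(u)=\|\ov\nabla u\|^2+{\sum_I}'\sum_{j,l}\int_{\partial\Omega}\rho_{z_j\bar z_l}u_{jI}\ov{u_{lI}} .
\end{equation}
If $\Omega$ is pseudoconvex and $B\in C^2(\ov\Omega)$ is nonpositive, then
\begin{equation}\label{twist}
{\sum_I}'\sum_{j,l}\int_\Omega \exp(B)\,B_{z_j\bar z_l}u_{jI}\ov{u_{lI}}\le Q(u).
\end{equation}
In particular $\lambda_1(\Omega)>0$ in that case.

Let $\eta$ be a cut-off function supported in the collar and equal to $1$ near $\partial\Omega$. In real coordinates $x_1,\dots,x_{2n}$ define
\[
Y_j=\partial_{x_j}-\eta\rho_{x_j}\partial_\nu,\qquad T_j=Y_j+\eta(2P-1)(Y_jP).
\]
The fields $Y_j$ are tangential. Near $\partial\Omega$ the operator $T_j$ commutes with $P$, and $T_j^*=-T_j-\operatorname{div}Y_j$. So both preserve the condition $\iota u=0$, in every degree. Modulo the $Y_j$ we have $D=\eta(e-\iota)\partial_\nu$, and $(e-\iota)^2=-1/4$. Solving for normal derivatives in $D$ and in $\Delta$ gives, for smooth forms $v$,
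\begin{align}
\|v\|_1&\le C\big(\|Dv\|+\textstyle\sum_j\|T_jv\|+\|v\|\big),\label{ell1}\\
\|v\|_{m+1}&\le C\big(\|\Delta v\|_{m-1}+\textstyle\sum_{T}\|Tv\|_1+\|v\|_m\big),\qquad m=1,2,\label{ell2}
\end{align}
where $T$ runs over the products of $m$ of the $T_j$. The next lemma is the commutator estimate of \cite{KN}. Its constant, like those above, is uniform in a $C^6$-bounded family.

\begin{lem}\label{comm}
Let $0\le t\le 1$ and let $u$ be a smooth eigenform of $\Box^t$ with eigenvalue $\lambda$. If $T$ is a product of $m\in\{1,2\}$ of the $T_j$, then $Q^t(Tu)\le C(1+\lambda)\|u\|_m^2$.
\end{lem}

\begin{proof}
Let $A$ be $D$ or $\sqrt t\,\partial_{x_j}$. The operator $R=[T^*,A]$ has order $m$, and
\[
\|ATu\|^2=(Au,AT^*Tu)+([A,T]u,ATu)+(Au,RTu).
\]
Write $RT=TR+[R,T]$. For $m=1$ the bracket has order one. For $m=2$ it is a sum of terms $R'$ and $T_jR'$ with $R'$ of order two. Move $T$ and these factors $T_j$ to the left side of the inner product, and note that $T^*A\mp AT$ has order $m$. The last two terms of the display are then bounded by $C\|u\|_m(\|ATu\|+\|u\|_m)$. The first terms sum over $A$ to $Q^t(u,T^*Tu)=\lambda\|Tu\|^2$. The lemma follows by absorption.
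\end{proof}

\section{Spectral stability under domain perturbation}\label{stab}

We prove a Hadamard formula that involves only the normal velocity of the boundary, and we bound its integrand with the correct power of $t$.

Let $0<t\le1$ and let $u$ be an eigenform with eigenvalue $\lambda$ and $\|u\|=1$. Then $D^2u=\lambda' u$, where $\lambda'=\lambda/(1+4t)$. For any smooth form $v$, Green's formula gives
\[
Q^t(u,v)-\lambda(u,v)=\int_{\partial\Omega}\langle \mathcal Bu,v\rangle,\qquad \mathcal Bu=\iota\dbar u-e\vartheta u+t\partial_\nu u .
\]
The left side vanishes when $\iota v=0$ on $\partial\Omega$. Hence on $\partial\Omega$ we have $e\mathcal Bu=0$ and $\mathcal Bu=4e\iota\mathcal Bu$, that is,
\begin{equation}\label{nat}
e\iota\dbar u+te\partial_\nu u=0,\qquad \mathcal Bu=e\mu,\quad\text{where }\ \mu=-\vartheta u+4t\,\iota\partial_\nu u .
\end{equation}
Define on $\partial\Omega$
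\[
H(u)=|Du|^2+t|\nabla u|^2-\lambda|u|^2+2\re\big(\langle\mu,\vartheta u\rangle-\langle\dbar\mu,u\rangle\big).
\]

\begin{lem}\label{trace}
In a $C^6$-bounded family, $\int_{\partial\Omega}|H(u)|\le C(1+\lambda)^{3/2}t^{-1/2}$.
\end{lem}

\begin{proof}
Put $\Lambda=1+\lambda$ and $\tau=\sqrt{\Lambda/t}\ge\sqrt\Lambda$. We claim that
\begin{equation}\label{three}
\|u\|_j\le C\tau^j\ \ (j\le3),\qquad \|Du\|_j\le C\sqrt\Lambda\,\tau^j,\quad \|\dbar\vartheta u\|_j\le C\Lambda\tau^j\ \ (j\le1).
\end{equation}
The identity $Q^t(u)=\lambda$ gives $\|u\|_1\le\tau$ and $\|Du\|\le\sqrt\Lambda$. By Lemma~\ref{comm}, $\|Tu\|_1\le C\tau\|u\|_m$. Since $\Delta u=-4\lambda'u$, \eqref{ell2} gives the bounds for $\|u\|_2$ and $\|u\|_3$. Lemma~\ref{comm} also gives $\|DT_ju\|\le C\sqrt\Lambda\tau$. The bound for $\|Du\|_1$ then follows from \eqref{ell1}.

For the last bound, let $F=\dbar u+4t\eta e\partial_\nu u$. By \eqref{nat}, $e\iota F=0$ on $\partial\Omega$, and so $\iota F=0$ there. We have
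\[
\dbar\vartheta u+\vartheta F=G,\qquad G=\lambda'u+4t\vartheta(\eta e\partial_\nu u).
\]
As $t\tau^2=\Lambda$, we have $\|G\|_j\le C\Lambda\tau^j$ for $j=0,1$. The two terms on the left are orthogonal because $F\in\Dom\dbar^*$. Thus $\|\dbar\vartheta u\|\le C\Lambda$. Applying $T_j$ gives
\[
\dbar T_j\vartheta u+\vartheta T_jF=T_jG+[\dbar,T_j]\vartheta u+[\vartheta,T_j]F .
\]
The terms on the left are again orthogonal, and the right side has norm at most $C\Lambda\tau$. Hence $\|T_j\dbar\vartheta u\|\le C\Lambda\tau$. Since $D\dbar\vartheta u=\lambda'\vartheta u$, \eqref{ell1} completes the proof of \eqref{three}.

The trace inequality $\|v\|_\partial^2\le C\|v\|\|v\|_1$ now gives $\|\nabla^ju\|_\partial\le C\tau^{j+1/2}$ for $j\le2$, as well as
\[
\|Du\|_\partial+\|\mu\|_\partial\le C\sqrt{\Lambda\tau},\qquad \|\dbar\mu\|_\partial\le C\Lambda\sqrt\tau .
\]
So each term of $H(u)$ has $L^1$-norm at most $C\Lambda\tau$.
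\end{proof}

\begin{lem}\label{had}
Let $\Omega_s$, $0\le s\le1$, be a smooth family of smooth bounded domains, with outward normal velocity $h$. Then $\lambda(s)=\lambda_k^t(\Omega_s)$ is Lipschitz in $s$. At each interior point of differentiability,
\[
\Big|\frac{d\lambda}{ds}\Big|\le\sup_u\Big|\int_{\partial\Omega_s}h\,H(u)\Big|,
\]
where $u$ runs over the normalized eigenforms with eigenvalue $\lambda(s)$.
\end{lem}

\begin{proof}
Choose diffeomorphisms $\Phi_\sigma\colon\ov\Omega_{s+\sigma}\to\ov\Omega_s$, smooth in $\sigma$, with $\Phi_0$ the identity. Composing coefficientwise, set
\[
u_\sigma=u\circ\Phi_\sigma+\eta\,(P_{s+\sigma}-P_s\circ\Phi_\sigma)(u\circ\Phi_\sigma).
\]
This maps the form domain on $\Omega_s$ into that on $\Omega_{s+\sigma}$. For fixed $t$ it changes $\|u\|^2$ and $\|u\|^2+Q^t(u)$ by factors $1+O(\sigma)$, uniformly in $s$. So $\lambda(s)$ is Lipschitz.

Let $R(\sigma,u)$ be the Rayleigh quotient of $u_\sigma$, for $u$ in the unit sphere of the span of the first $k$ eigenforms. It is smooth, and $\lambda(s+\sigma)\le\max_uR(\sigma,u)$, with equality at $\sigma=0$. As $\sigma\to0^\pm$, the maximizers accumulate only at eigenforms with eigenvalue $\lambda(s)$. It therefore suffices to show that $\partial_\sigma R(0,u)=\int hH(u)$ for such an eigenform.

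Let $\dot u=\partial_\sigma u_\sigma|_{\sigma=0}$. By \eqref{nat},
\begin{equation}\label{der}
\partial_\sigma R(0,u)=\int_{\partial\Omega_s}h\big(|Du|^2+t|\nabla u|^2-\lambda|u|^2\big)+2\re\int_{\partial\Omega_s}\langle\mu,\iota\dot u\rangle .
\end{equation}
Write $\partial\Omega_{s+\sigma}=\{\rho=h_\sigma\}$, where $h_\sigma=\sigma h+O(\sigma^2)$ is constant along normals. Differentiating the condition $(\iota-\iota_{h_\sigma})u_\sigma=0$ on this hypersurface gives
\[
\iota\dot u=\iota_hu-h\,\partial_\nu(\iota u).
\]
Next apply Green's formula for $(\dbar a,u)$ on $\{\rho<\eps\}$ and differentiate at $\eps=0$. Since $\iota u=0$ on the boundary, we get
\[
\int_{\partial\Omega_s}\langle\dbar a,u\rangle=\int_{\partial\Omega_s}\langle a,\vartheta u+\partial_\nu(\iota u)\rangle
\]
for every smooth $a$. Take $a=h\mu$. The terms containing $\partial_\nu(\iota u)$ cancel, and
\[
\int_{\partial\Omega_s}\langle\mu,\iota\dot u\rangle=\int_{\partial\Omega_s}h\big(\langle\mu,\vartheta u\rangle-\langle\dbar\mu,u\rangle\big).
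\]
Substituting this in \eqref{der} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The left side of \eqref{new} is at most $1$, so we may assume that $d=d_H(\Omega,\Omega')$ is small. Take as defining functions $r,r'$ the signed distance functions, composed with a fixed smooth truncation. They are bounded in $C^6$, and $\|r-r'\|_{C^0}\le Cd$. By interpolation, $\|r-r'\|_{C^1}\le C\sqrt d$. Hence $(1-s)r+sr'$ defines a $C^6$-bounded family $\Omega_s$ with $|h|\le Cd$. By Lemmas~\ref{trace} and~\ref{had},
\[
|d\lambda/ds|\le Cd\,(1+\lambda)^{3/2}t^{-1/2}\quad\text{a.e.}
\]
Integration gives \eqref{new}. The last assertion then follows from \eqref{weyl}.
\end{proof}

\section{Sharpness of the estimate}\label{hartogs}

For the rest of the paper, fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,1]$, $\chi''>0$ on $(1,\infty)$, and $\chi(2)\ge3$.

Use coordinates $(z',z'',w)\in\C^q\times\C^{n-1-q}\times\C$. If $q\le n-2$, let $A\ge1$ and set
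\[
b=A|z''|^2e^{A|z'|^2},\qquad\varphi=|z''|^2 .
\]
(Functions of the form $b$ are also the building blocks in \cite{WYZ}.) If $q=n-1$, set $A=1$, $b=0$, and $\varphi=-|z'|^2$. For small $s\ge0$ define
\[
\Omega_s=\{A|w|^2e^{s\varphi}+\chi(|z'|^2)+\chi(b)<1\}.
\]
The radial derivative of the left side is positive on the boundary, so these are smooth bounded domains. The left side is plurisubharmonic if $s=0$ or $q\le n-2$.

\begin{lem}\label{low}
If $q\le n-2$, then $\lambda_1(\Omega_0)\ge A/C$, where $C$ depends only on $n$.
\end{lem}

\begin{proof}
The complex Hessian of $b$ at a vector $\xi$ is
\[
Ae^{A|z'|^2}\big|\xi''+A\langle\xi',z'\rangle z''\big|^2+Ab|\xi'|^2 .
\]
On $\Omega_0$ we have $b<2$. Thus $B=b+A|z''|^2+A|w|^2-5$ takes values in $[-5,0]$, and its Hessian is at least $Ab|\xi|^2/2$. By \eqref{twist}, $A\int b|u|^2\le CQ(u)$. It remains to estimate $u$ where $b<1$.

On the unit ball of $\C^{n-1-q}$,
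\[
\int|f|^2\le C\int\big(|\zeta|^2|f|^2+|\ov\nabla f|^2\big).
\]
To see this, apply the Poincar\'e inequality to $f$ times a cut-off function equal to $1$ near the origin. Now every nonempty $z''$-slice of $\Omega_0$ contains the ball $\{b<1\}$. Its radius $R$ is at most $A^{-1/2}$, and $b=|z''|^2/R^2$. Scaling and \eqref{MK} give
\[
\int_{\{b<1\}}|u|^2\le C\int b|u|^2+CA^{-1}\|\ov\nabla u\|^2\le CA^{-1}Q(u).\qedhere
\]
\end{proof}

\begin{lem}\label{up}
Let $v\ne0$ be a smooth $(0,q)$-form with compact support in $U=\{|z'|<1,\ b<1\}\subset\C^{n-1}$. For all $M,\eps>0$ and $k\ge1$,
\[
\limsup_{s\to0^+}\lambda_k^{\eps s^2}(\Omega_s)\le R_M(v)+2AM^2\eps,
\]
where
\[
R_M(v)=\frac{\int(|\dbar v|^2+|\vartheta v+M\iota_\varphi v|^2)e^{-M\varphi}}{\int|v|^2e^{-M\varphi}} .
\]
\end{lem}

\begin{proof}
Over $U$ the boundary condition reads $(sw\iota_\varphi+\iota_n)u=0$. It is satisfied by
\[
u_N=w^N(v-sw\,d\bar w\wedge\iota_\varphi v),\qquad N=[M/s]+1,\dots,[M/s]+k .
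\]
These forms are mutually orthogonal in $L^2$ and for $Q^t$, by rotation in $w$. We have
\[
\dbar u_N=w^N(\dbar v+O(s)),\qquad\vartheta u_N=w^N\big(\vartheta v+s(N+1)\iota_\varphi v+O(s)\big).
\]
The integral of $|w|^{2N}$ over a fiber is $\pi(N+1)^{-1}A^{-N-1}e^{-s(N+1)\varphi}$. Hence, as $s\to0$,
\[
Q(u_N)/\|u_N\|^2\to R_M(v),\qquad s^2\|\nabla u_N\|^2/\|u_N\|^2\to2AM^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Fix a cut-off function $g(z')$, supported in the unit ball and equal to $1$ near $0$. Let $v_0=d\bar z_1\wedge\dots\wedge d\bar z_q$.

If $q\le n-2$, take $v=g(z')g_1(z'')v_0$, where $g_1$ has small support and equals $1$ near $0$. Then $\iota_\varphi v=0$. As $M\to\infty$, $R_M(v)$ tends to $\sum\|g_{z_j}\|^2/\|g\|^2$, which does not depend on $A$. By Lemma~\ref{low}, we can choose $A$ and then $M$ so that $R_M(v)<\lambda_1(\Omega_0)$.

If $q=n-1$, take $v=ge^{-M|z'|^2}v_0$. Then $\dbar v=0$ and $|\vartheta v+M\iota_\varphi v|=|\partial g|e^{-M|z'|^2}$. So $R_M(v)\to0$, and again $R_M(v)<\lambda_1(\Omega_0)$ for large $M$.

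In both cases choose $c>0$ with $R_M(v)+2AM^2c<\lambda_1(\Omega_0)-c$. Apply Lemma~\ref{up} with $\eps=c$, and use the monotonicity of $\lambda_k^t$ in $t$ and $k$.
\end{proof}

\section{Pseudoconvex domains with affine holonomy}\label{constr}

From now on $q=n-1$, and the coordinates are $(z,z',w)\in\C\times\C^{n-2}\times\C$. We build a boundary that is Levi flat except over small holes in the $z$-plane. Transport around a hole acts on $\re w$, approximately, by a translation or a dilation. The commutator of a translation of size $\eps$ and a dilation by $1+\eps'$ is a translation of size about $\eps\eps'$. In this way $7m$ holes produce translations of $m^7$ different dyadic sizes. Holes of finite total capacity then suffice to produce every small dyadic size.

Let $j_0$ be a large integer. For $j\ge j_0$ put
\[
m=m_j=2^j,\qquad \ell=\ell_j=4^{-j},\qquad L=L_j=m^6,\qquad\varrho_j=2^{-L_j/j}.
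\]
The {\it cells} of generation $j$ are the closed squares of side $2\ell$ with centers $p\in\ell(1+i)+2\ell\Z[i]$, $|p|<3/2$. In each cell we place $7m$ {\it holes}. These are the open discs of radius $\varrho_j$ with centers
\[
p_{a,d}=p+\frac{(am+d)\ell}{7m},\qquad 0\le a\le6,\quad 0\le d<m .
\]
The hole at $p_{a,d}$ has {\it type} $a$ and {\it weight} $\eps_{a,d}=2^{-L-dm^a}$. Generation $j$ has $O(2^{5j})$ holes, and they are disjoint.

Fix a smooth $\kappa$ with integral $1$ that is positive on the open unit disc and zero outside it. To each hole assign the function $\eps_{a,d}\varrho_j^{-2}\kappa((z-p_{a,d})/\varrho_j)$. For $j_0\le J\le\infty$, let $g_0$ be the sum of these functions over the holes of type $0$ and generation at most $J$. Let $g_1$ be the corresponding sum over the types $1,\dots,6$. Generation $j$ contributes $O(2^{-L_j(1-(N+2)/j)})$ to the $C^N$-norm. Hence $g_0$ and $g_1$ converge in $C^\infty$ as $J\to\infty$, and they are small in $C^2$ when $j_0$ is large.

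On $\{|z|\le2\}$ solve, with zero boundary values,
\begin{equation}\label{pde}
\Delta\theta=g_1,\qquad\Delta\phi-8\im(\theta_{\bar z}\phi_z)+|\nabla\theta|^2\phi=g_0 .
\end{equation}
The second operator is a small perturbation of $\Delta$. So $\theta$ and $\phi$ exist, are real and smooth, are small in $C^3$, and converge in $C^\infty$ as $J\to\infty$. Set
\[
\zeta=x+iy=e^{-i\theta}w-i\phi,\qquad S=|z|^2+|z'|^2+|w-3|^2 .
\]
For $0\le s\le1/2$ define
\[
\Omega_{J,s}=\{S<4,\ r_{J,s}<0\},\qquad r_{J,s}=-y+\chi(S)+sS .
\]
The function $r_{J,s}$ is close in $C^3$ to the convex function $-\im w+\chi(S)+sS$, and it is positive where $2\le S\le4$. Thus the $\Omega_{J,s}$ are smooth bounded domains, and they form a family that is $C^N$-bounded for every $N$. Write $\Omega_J=\Omega_{J,0}$ and $\Omega=\Omega_{\infty,0}$. Note that $x>0$ on $\{S\le4\}$.

Consider the $(1,0)$-field $X=\partial_z+2ie^{i\theta}(\theta_z\zeta+\phi_z)\partial_w$. In the coordinates $(z,z',x,y)$, which preserve volume,
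\begin{equation}\label{X}
X=\partial_z+i\theta_z(x\partial_x+y\partial_y)+(i\phi_z+\theta_z\phi)\partial_x .
\end{equation}

\begin{lem}\label{levi}
If $\xi$ is complex tangent to $\partial\Omega_{J,s}$ and has $z$-component $\xi_0$, then the Levi form of $r_{J,s}$ at $\xi$ is at least
\[
\tfrac14(g_0+xg_1)|\xi_0|^2+\tfrac12(\chi'(S)+s)|\xi|^2 .
\]
When $s=0$, the Levi form vanishes at boundary points where $S<1$ and $g_0=g_1=0$.
\end{lem}

\begin{proof}
The function $f=-y=\phi-\im(e^{-i\theta}w)$ satisfies
\[
f_{z\bar z}=\phi_{z\bar z}+\theta_{z\bar z}x+|\theta_z|^2(y+\phi),\qquad f_{w\bar z}=\tfrac12\theta_{\bar z}e^{-i\theta},\qquad f_{w\bar w}=0 .
\]
Write $\xi=\xi_0X+\xi'\cdot\partial_{z'}+\xi_1\partial_w$. By \eqref{pde}, the complex Hessian of $f$ at $\xi$ is
\[
\big(\tfrac14(g_0+xg_1)-|\theta_z|^2y\big)|\xi_0|^2+\re(\theta_{\bar z}e^{-i\theta}\xi_1\bar\xi_0).
\]
Put $\tilde\chi(S)=\chi(S)+sS$. On the boundary, $0\le y=\tilde\chi\le4\tilde\chi'$ by convexity. Tangency gives $|\xi y|=\tilde\chi'|\xi S|\le2\tilde\chi'|\xi|$. Since $\xi y=i\theta_zy\xi_0+y_w\xi_1$ and $|y_w|=1/2$, we get $|\xi_1|\le C\tilde\chi'|\xi|$. So the terms containing $y$ and $\xi_1$ are bounded by $C|\theta_z|\tilde\chi'|\xi|^2$. The Hessian of $\tilde\chi(S)$ is at least $\tilde\chi'|\xi|^2$, and $\theta_z$ is small. Both assertions follow.
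\end{proof}

By \eqref{X}, a path in the $z$-plane lifts to a curve tangent to the span of $\re X$ and $\im X$ by solving
\[
d\zeta=\alpha\zeta+\beta,\qquad\alpha=2\re(i\theta_zdz),\quad\beta=2\re\big((i\phi_z+\theta_z\phi)dz\big).
\]
Transport along a path is therefore a real affine map of $\zeta$ that preserves $\{y>0\}$. With $dA$ the area form, \eqref{pde} says that
\begin{equation}\label{curv}
d\alpha=-g_1\,dA,\qquad d\beta-\alpha\wedge\beta=-g_0\,dA .
\end{equation}

Call a cell of generation $j$ {\it good} if it meets no hole of radius at least $\ell_j/2$. Put $\sigma=\ell/(100m)$.

\begin{lem}\label{loop}
Let $J=\infty$, let $\mathcal Q$ be a good cell of generation $j$ with center $p$, and let $l$ be an integer with $7L_j\le l<7L_{j+1}$. There is a loop $\gamma$ based at $p$, of length at most $C\ell$, with the following property. For $|\delta|<\sigma$ the loop $\gamma+\delta$ lies in $\mathcal Q$, and transport along it is a translation $\zeta\mapsto\zeta+c$ with $c$ real and $2/3\le2^l|c|\le3/2$.
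\end{lem}

\begin{proof}
Since $7L_{j+1}\le7L+m^7$, we can write $l=7L+\sum_{a=0}^6d_am^a$ with $0\le d_a<m$. Put $p_a=p_{a,d_a}$ and $\eps_a=\eps_{a,d_a}$. Then $\prod\eps_a=2^{-l}$ and $\eps_a\ge2^{-m^7}$.

The disc $B(p_a,4\sigma)$ lies in $\mathcal Q$ and meets no other hole of generation $j$. The centers of generation $j'\ne j$ lie at distance at least $4^{-\max(j,j')}$ from the horizontal line through $p$. As $\mathcal Q$ is good, the disc therefore meets no earlier hole. It meets a later hole only if $4^{-j'}/2\le4\sigma$, which forces $j'\ge3j/2$ and $L_{j'}\ge m^9$. So on this disc the other holes contribute at most $\eps_*=2^{-m^8}$ to $g_0$ and $g_1$.

Let $\gamma_a$ run along the segment from $p$ to $p_a+3\sigma$, once around the circle $|z-p_a|=3\sigma$, and back. Let $G_a$ be the transport along $\gamma_a+\delta$. Below, $o(1)$ tends to $0$ uniformly as $j\to\infty$. Transport along any path of length $O(\ell)$ has the form $\zeta\mapsto(1+o(1))\zeta+o(1)$.

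For $a\ge1$, the linear part of $G_a$ is $\exp\oint\alpha$. By \eqref{curv},
\[
G_a(\zeta)=\big(1-(1+o(1))\eps_a\big)\zeta+o(1).
\]
For $a=0$, we have $d\alpha=O(\eps_*)$ on the disc. So $\alpha=df+O(\eps_*)$ there, with $f=0$ at the initial point of the circle and $f=o(1)$. Up to errors $O(\eps_*)$ in the coefficients, transport around the circle is translation by
\[
\oint e^{-f}\beta=\iint e^{-f}(d\beta-df\wedge\beta)=-(1+o(1))\eps_0 .
\]
Conjugating by the transport along the segment, we get
\[
G_0(\zeta)=(1+O(\eps_*))\zeta-(1+o(1))\eps_0 .
\]

The commutator of $\zeta\mapsto A\zeta+B$ and $\zeta\mapsto A'\zeta+B'$ is translation by $(A-1)B'-(A'-1)B$. Since $\eps_*=o(\eps_0\eps_1)$, the commutator of $G_0$ and $G_1$ is a translation of size $(1+o(1))\eps_0\eps_1$. Each further commutator with a $G_a$ multiplies the size by $(1+o(1))\eps_a$. Hence $\gamma=[\dots[[\gamma_0,\gamma_1],\gamma_2],\dots,\gamma_6]$ has the required property when $j_0$ is large.
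\end{proof}

\section{Spectral instability in degree $n-1$}\label{inst}

\begin{prop}\label{cpt}
The spectrum of $\Box_{n-1}$ on $\Omega=\Omega_{\infty,0}$ is discrete.
\end{prop}

\begin{proof}
Let $u^\nu\in\Dom Q$ be smooth, with $\|u^\nu\|^2+Q(u^\nu)\le1$ and $u^\nu\to0$ weakly. It suffices to find a subsequence that tends to $0$ in norm. Write $r=r_{\infty,0}$. We often omit $\nu$.

\smallskip
{\it Step 1: reduction to a function.} This is the maximal estimate in degree $n-1$ (compare \cite{De}). Number the coordinates $z_1,\dots,z_n$, and let $\partial_a=\partial/\partial z_a$ and $r_a=\partial_ar$. Write
\[
u=\sum u_a\,\iota_a(d\bar z_1\wedge\dots\wedge d\bar z_n).
\]
Then $|\vartheta u|^2=\sum_{a<b}|\partial_bu_a-\partial_au_b|^2$, and the boundary condition says that $(u_a)$ is proportional to $(r_a)$. Put
\[
f=\eta\sum u_a\ov{r_a}/|\partial r|^2,\qquad v_a=u_a-fr_a .
\]
By \eqref{MK}, $\ov\nabla f$ and $\ov\nabla v_a$ are bounded in $L^2$. Since $v_a$ and $rf$ vanish on $\partial\Omega$, they are bounded in $W^1$. In particular $v_a^\nu\to0$ in $L^2$. Moreover,
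\[
(r_a\partial_b-r_b\partial_a)f=(\partial_bu_a-\partial_au_b)-(\partial_bv_a-\partial_av_b).
\]
Hence $Zf^\nu$ and $\ov Zf^\nu$ are bounded in $L^2$ for every smooth $(1,0)$-field $Z$ tangent to $\partial\Omega$.

Pass to a subsequence such that $|f^\nu|^2dV$ converges to a measure $\mathfrak m$ on $\ov\Omega$. We must show that $\mathfrak m=0$. A local $1/2$-estimate holds for $(0,n-1)$-forms at interior points, and at boundary points where the Levi form has a positive eigenvalue (condition $Z(n-1)$; see \cite[Chapters~2 and~3]{FK}). By Lemma~\ref{levi}, $\mathfrak m$ is therefore carried by the part of $\Sigma=\{y=0,\ S\le1\}$ that lies over $\mathcal K$, the closed unit disc with all holes removed.

\smallskip
{\it Step 2: the edge $S=1$.} Near $\Sigma$ let $Z=X-(Xr/r_w)\partial_w$ and $Y=Z+\ov Z$. Let $h$ be smooth and real, and let $\psi\ge0$ be a cut-off function supported near $\Sigma$ where $Yh>0$. Integration by parts bounds $\int\psi|f^\nu|^2\,Y\arctan(h/\eps)$ independently of $\nu$ and $\eps$. Hence $\int_{\{h=0\}}\psi\,Yh\,d\mathfrak m\le C\eps$ for all $\eps>0$. Applying this to $\pm h$, we see that $\mathfrak m\{h=0,\ Yh\ne0\}=0$.

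At points of $\Sigma$, the $1$-jet of $Y$ is close to that of $\partial/\partial\re z$, so $Y^2S>0$. Taking $h=S-1$ and then $h=YS$, we obtain $\mathfrak m\{S=1\}=0$.

\smallskip
{\it Step 3: one dyadic frequency.} Fix a real $\psi\in C_0^\infty(\{S<1\})$. Regard $F=\psi f^\nu$ as a function of $z$ with values in
\[
\mathcal H=L^2(\C^{n-2}\times\{y>0\}).
\]
Write $|\cdot|$ for the norm of $\mathcal H$ and put $\mathcal E(F)=|XF|^2+|\ov XF|^2+|F|^2$. By Step 1, $\int\mathcal E(F)\,dA\le C$. By \eqref{X}, $\partial_z|F|^2=(XF,F)+(F,\ov XF)+2i\theta_z|F|^2$. Hence
\begin{equation}\label{kato}
\big|\nabla_z|F|\big|^2\le C\mathcal E(F).
\end{equation}

Choose an even $\psi_0\ge0$ in $C_0^\infty(\{1/2<|\xi|<2\})$ with $\sum_{l\in\Z}\psi_0(2^{-l}\xi)^2=1$ for $\xi\ne0$. Let $F_l=\psi_0(2^{-l}D_x)F$, where $D_x=-i\partial_x$. Of the terms in \eqref{X}, only $x\partial_x$ fails to commute with this multiplier, and the commutator is $-(\xi\psi_0')(2^{-l}D_x)$. Therefore
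\begin{equation}\label{LP}
\sum_l\mathcal E(F_l)\le C\mathcal E(F).
\end{equation}

Let $\mathcal Q$, $l$, and $\gamma$ be as in Lemma~\ref{loop}. On the frequency support of $F_l$ we have $1/3\le|c\xi|\le3$, so $|e^{ic\xi}-1|\ge1/4$. Integrating the derivative of $F_l$ along the lifts of $\gamma+\delta$ gives
\[
\tfrac14|F_l(p+\delta)|\le\big|F_l(p+\delta,\cdot+c)-F_l(p+\delta,\cdot)\big|\le C\int_{\gamma+\delta}\mathcal E(F_l)^{1/2}|dz| .
\]
Square, apply the Cauchy-Schwarz inequality, and integrate over $|\delta|<\sigma$. This yields
\[
\int_{B(p,\sigma)}|F_l|^2\le C\ell^2\int_{\mathcal Q}\mathcal E(F_l).
\]
The Poincar\'e inequality on $\mathcal Q$ and \eqref{kato}, applied to $F_l$, now give
\begin{equation}\label{cell}
\int_{\mathcal Q}|F_l|^2\le C\frac{\ell^2}{\sigma^2}\Big(\int_{B(p,\sigma)}|F_l|^2+\ell^2\int_{\mathcal Q}\mathcal E(F_l)\Big)\le C4^{-j}\int_{\mathcal Q}\mathcal E(F_l).
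\end{equation}

\smallskip
{\it Step 4: conclusion.} Let $\mathcal K_j$ be the set of points of $\mathcal K$ that lie in a good cell of every generation $j'\ge j$. A cell of generation $j'$ that meets $\mathcal K$ and is not good meets the boundary of a hole of radius at least $\ell_{j'}/2$. The radii of all holes have finite sum, so these cells have total area $O(\ell_{j'})$. Thus $\mathcal K_j$ increases to a subset of $\mathcal K$ of full measure.

Let $F_{\rm low}=\psi_{\rm low}(D_x)F$, where $\psi_{\rm low}\in C_0^\infty(\R)$ and $\psi_{\rm low}^2=1-\sum_{l\ge7L_j}\psi_0(2^{-l}\cdot)^2$. By \eqref{LP} and \eqref{cell},
\begin{equation}\label{sum}
\int_{\mathcal K_j}|F|^2\le\int|F_{\rm low}|^2+C4^{-j},
\end{equation}
with $C$ independent of $j$ and $\nu$.

For fixed $j$, the functions $F_{\rm low}$ and $xF_{\rm low}$ and their $x$-derivatives are bounded in $L^2$. So are the derivatives of $F_{\rm low}$ along $\partial_{\bar\zeta}$, $\partial_{\bar z'}$, $X$, and $\ov X$. Also $F_{\rm low}$ has fixed compact support in $(z,z',y)$. Hence $F_{\rm low}^\nu$ is bounded in $W^1$ and precompact in $L^2$. Being weakly null, it tends to $0$ in $L^2$.

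By \eqref{kato}, a subsequence of the functions $z\mapsto|F^\nu(z)|$ converges in $L^2(\C)$. The limit vanishes on every hole by Step 1, and almost everywhere on $\mathcal K$ by \eqref{sum}. Thus $\int\psi^2d\mathfrak m=0$. Together with Step 2, this gives $\mathfrak m=0$.
\end{proof}

\begin{prop}\label{ess}
There is a constant $C_0$ with the following property. For every finite $J$ there are smooth forms $u^\nu\in\Dom Q$ on $\Omega_J$ with $\|u^\nu\|=1$ and $Q(u^\nu)\le C_0$ that tend to $0$ uniformly on compact subsets. Consequently $\lambda_k(\Omega_J)\le C_0$ for all $k$.
\end{prop}

\begin{proof}
All constants in this proof are independent of $J$. For a hole of generation $j$ with center $p$, the function
\[
\min\Big\{1,\ \frac{\log^+(|z-p|/2\varrho_j)}{\log\varrho_j^{-1/2}}\Big\}
\]
vanishes near the hole, equals $1$ outside $B(p,2\sqrt{\varrho_j})$, and has Dirichlet integral $O(j2^{-6j})$. We have $\sum j2^{5j}2^{-6j}<\infty$, and $\sum_{j\ge j_0}2^{5j}\varrho_j$ is small. Take the minimum of these functions over the generations $j\le J$, multiply by a fixed cut-off function, and mollify. We obtain $\psi\ne0$ with $\|\nabla\psi\|\le C\|\psi\|$, compactly supported in $\{|z|<1/2\}$ minus the closed holes of those generations. We may assume that $\psi$ is supported in one component $V$ of this set.

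By \eqref{curv} the transport is flat over $V$. Its holonomy group $\Gamma$ is a countable group of affine maps of the line, hence solvable and amenable. Let $\tilde V\to V$ be the covering with deck group $\Gamma$. Transport to a base point defines
\[
\omega(\tilde z,w)=A(\tilde z)\zeta+B(\tilde z),\qquad A>0,\quad B\in\R,\quad d\log A=-\alpha .
\]
This function is annihilated by $\ov X$ and $\partial_{\bar w}$, so it is holomorphic. Distinct points $\tilde z$ over the same $z$ give distinct pairs $(A,B)$.

By amenability there is a nonzero $\Psi\in C_0^\infty(\tilde V)$ with $\|\nabla\Psi\|\le C\|\Psi\|$ (this is Brooks' argument \cite{Br}). Indeed, choose $\psi_1\in C_0^\infty(\tilde V)$ whose $\Gamma$-translates sum to $1$ over the support of $\psi$. Multiply the lift of $\psi$ by the sum of the translates over a F{\o}lner set. The product equals the lift of $\psi$ on all but an arbitrarily small proportion of the sheets that it meets, and its $C^1$-norm is bounded independently of the F{\o}lner set.

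Fix a cut-off function $\psi_2(z',w)$, supported in $\{|z'|^2+|w-3|^2<1/2\}$ and equal to $1$ where this quantity is at most $1/4$. For real $N>0$ put
\[
f_N=\psi_2\sum_{\tilde z\mapsto z}\Psi(\tilde z)\sqrt{2NA(\tilde z)}\;e^{iN\omega(\tilde z,w)} .
\]
The sum is finite, and $f_N$ is supported in $\{S<1\}$, where $\Omega_J=\{y>0\}$.

Expand $\|f_N\|^2$ and integrate first in $y$. As $N\to\infty$, the term for two sheets becomes a bounded amplitude times $e^{iN((A-A')x+B-B')}$, up to $o(1)$. For distinct sheets the exponent is nonzero for almost every $x$. So the average of that term over $R\le N\le2R$ tends to $0$ as $R\to\infty$. The average of $\|f_N\|^2$ therefore tends to a limit comparable to $\|\Psi\|^2$.

Since $\omega$ is holomorphic, $\ov\nabla$ falls only on $\psi_2$, $\Psi$, and $\sqrt A$. The same computation bounds the limit of the averages of $\|\ov\nabla f_N\|^2$ by $C(\|\nabla\Psi\|^2+\|\Psi\|^2)$. Hence there is a sequence $N\to\infty$ along which
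\[
\|\ov\nabla f_N\|^2+\|\Psi\|^2\le C\|f_N\|^2 .
\]
Along this sequence, $f_N/\|f_N\|\to0$ uniformly on compact subsets of $\Omega_J$.

In the notation of Step 1 above, with $r=r_{J,0}$, let $u_N$ be the form with components $f_Nr_a$. It satisfies the boundary condition. By Lemma~\ref{levi} the Levi form vanishes on its support, so \eqref{MK} gives $Q(u_N)=\|\ov\nabla u_N\|^2\le C_0\|u_N\|^2$. The normalized forms tend weakly to $0$. Thus the essential spectrum meets $[0,C_0]$, and $\lambda_k(\Omega_J)\le C_0$ for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{top}]
Part (1) follows from Lemma~\ref{levi} and Propositions~\ref{cpt} and~\ref{ess}. For part (2) we use the family $\Omega_{J,s}$ and fix any $k$ with $\lambda_k(\Omega)>C_0$. Constants may now depend on $k$, but not on $J$ or $s$.

We first show that for $s>0$,
\begin{equation}\label{rate}
\lambda_k^t(\Omega_{J,s})\le\lambda_k(\Omega_{J,s})+Ct/s^2 .
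\end{equation}
The Levi form of $\Omega_{J,s}$ is at least $s/C$. Let $u$ be one of the first $k$ normalized eigenforms of $\Box$. By \eqref{weyl}, \eqref{MK}, and Lemma~\ref{comm},
\[
s\|u\|_\partial^2\le C,\qquad s\|T_ju\|_\partial^2\le C\|u\|_1^2 .
\]
For a smooth function $f$, two integrations by parts give
\[
\|f_{z_j}\|^2-\|f_{\bar z_j}\|^2=\int_{\partial\Omega_{J,s}}(\rho_{\bar z_j}f_{z_j}-\rho_{z_j}f_{\bar z_j})\bar f,
\]
and the derivative on the right is tangential. Hence
\[
\|u\|_1^2\le C+C\|u\|_\partial\Big(\|u\|_\partial+\sum_j\|T_ju\|_\partial\Big)\le C\|u\|_1/s .
\]
So $\|u\|_1\le C/s$. Testing $Q^t$ on the span of these eigenforms proves \eqref{rate}.

Suppose that \eqref{false} holds. Put $t_j=4^{-j}$ and $s_j=j^{2/3}2^{-j}$. Compare $\Omega_J$ with $\Omega_{J,s_j}$ at $t_j$ and at $t_{j+1}$, and use \eqref{rate}. For large $j$ we get
\[
\lambda_k^{t_j}(\Omega_J)-\lambda_k^{t_{j+1}}(\Omega_J)\le\frac{Cs_j}{\sqrt{t_j}\,j^2}+\frac{Ct_j}{s_j^2}\le Cj^{-4/3}.
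\]
Summing and using Proposition~\ref{ess}, we find that $\lambda_k^{t_j}(\Omega_J)\le C_0+Cj^{-1/3}$ for every finite $J$. Let $J\to\infty$ with $j$ fixed. By Theorem~\ref{main},
\[
\lambda_k(\Omega)\le\lambda_k^{t_j}(\Omega)\le C_0+Cj^{-1/3}.
\]
For large $j$ this contradicts the choice of $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{P}]
Property $(P_{n-1})$ provides, for every $M$, a $C^2$ function $B$ near $\partial\Omega$ with $-1\le B\le0$ such that the sum of any $n-1$ eigenvalues of its complex Hessian is at least $M$. Multiply $B$ by a cut-off function equal to $1$ near $\partial\Omega$. For large $J$, this Hessian bound holds near $\partial\Omega_J$. Apply \eqref{twist} on $\Omega_J$ to the forms of Proposition~\ref{ess}, which concentrate at the boundary. We obtain $M\exp(-1)\le C_0$, which is false for large $M$. On the other hand, the $\dbar$-Neumann operator $\Box_{n-1}^{-1}$ on $\Omega$ is compact by Proposition~\ref{cpt}.
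\end{proof}

\end{document}
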